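\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{procedure}[theorem]{Procedure}

\newcommand{\Rog}{\mathcal{R}}
\newcommand{\fam}{\mathcal{S}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\ran}{ran}

\title[Rogers Semilattices Beyond the Second Level]{Rogers Semilattices Beyond the Second Level\\ of the Ershov Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Goncharov and Sorbi \cite{GS} extended the theory of computable numberings from families of c.e.\ sets to families drawn from other effective hierarchies. A \emph{numbering} of a family $\fam$ of sets is a map $\mu$ from $\omega$ onto $\fam$, and $\mu\le\nu$ means that $\mu=\nu\circ h$ for some computable $h$. Given a notation $\xi$ for a nonzero computable ordinal $|\xi|$, we call $\mu$ \emph{$\Sigma^{-1}_\xi$-computable} if $\{\langle y,x\rangle : x\in\mu(y)\}$ lies in the class $\Sigma^{-1}_\xi$ of the Ershov hierarchy. The first two of these classes are the c.e.\ sets and the d.c.e.\ sets.

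\begin{definition}
If $\fam$ has a $\Sigma^{-1}_\xi$-computable numbering, its \emph{Rogers semilattice} $\Rog_\xi(\fam)$ is the set of all such numberings, modulo mutual reducibility, ordered by $\le$. A semilattice \emph{occurs at level $\xi$} if it is isomorphic to some $\Rog_\xi(\fam)$.
\end{definition}

A recurring problem in the subject is to determine how much the isomorphism type of a Rogers semilattice reveals about the level it comes from (see \cite{BG} for the general program). One would expect every level to contribute something new.

\begin{hypothesis}\label{hyp}
If $|\xi|<|\zeta|$, then some semilattice occurs at level $\zeta$ but not at level $\xi$.
\end{hypothesis}

Much stronger statements hold elsewhere. In the arithmetical hierarchy, Badaev, Goncharov and Sorbi \cite{BGS} showed that a nontrivial Rogers semilattice never occurs three or more levels lower, and Podzorov \cite{Pod08} reduced the gap to two. Bazhenov, Ospichev and Yamaleev \cite{BOY} separated the levels of the analytical hierarchy. In the Ershov hierarchy, Herbert, Jain, Lempp, Mustafa and Stephan \cite{HJLMS} proved that whatever occurs at a finite level $n$ also occurs at level $n+1$. The first of these inclusions is proper.

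\begin{theorem}[Badaev and Lempp \cite{BL}, Khutoretskii \cite{Kh}]\label{thm:BL}
Some Rogers semilattice at level $2$ can be partitioned into a principal ideal and a principal filter. No Rogers semilattice at level $1$ can be.
\end{theorem}

For particular kinds of families, the behavior of $\Rog_\xi(\fam)$ is also known to depend on transfinite $\xi$ \cite{BMS}. As far as we know, however, it has remained open whether level $3$, or any later level, yields a semilattice that level $2$ does not. We show that none does, by describing the semilattices that occur in terms which do not mention the level.

Let $E$ be an equivalence relation on $\omega$, and let $[V]$ denote the $E$-closure of $V$. For c.e.\ sets $V,V'$ write $V\preceq V'$ if there is a partial computable $\varphi\colon V\to V'$ with $x\mathrel{E}\varphi(x)$ for all $x\in V$. Let $\Rog(E,V_*)$ be the partial order that $\preceq$ induces on the c.e.\ sets $V$ with $[V]=[V_*]$.

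\begin{theorem}\label{thm:main}
Let $|\xi|\ge 2$. A semilattice occurs at level $\xi$ if and only if it is isomorphic to $\Rog(E,V_*)$ for some $\Pi^0_2$ equivalence relation $E$ and nonempty c.e.\ set $V_*$. Moreover, a semilattice that occurs at any level, finite or transfinite, occurs at every level $\xi$ with $|\xi|\ge2$.
\end{theorem}

Thus Hypothesis \ref{hyp} fails whenever $|\xi|\ge2$, and every Rogers semilattice in the Ershov hierarchy is isomorphic to that of a family of d.c.e.\ sets. By Theorem \ref{thm:BL} the bound $2$ is sharp.

Our method resembles that of Cholak and Gerdes \cite{CG}, who refuted a similar expectation about the REA hierarchy. They build a properly $3$-REA set $A$ such that every $A\oplus W_e^A$ still has $3$-REA degree. Their argument counts the changes that each side has left, makes enumerations in order to cancel them, and repeats an attempt until two attempts agree before taking an irreversible step. We use none of their theorems, but similar devices let us control an arbitrary numbering of the family we build. We enumerate and cancel markers repeatedly, and define a reduction at an index only after that index has followed two rounds of markers. An index that later breaks the agreement has spent changes that we have not, and this lets us defeat it at any level.

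The construction has several debts. Making an opposing numbering reveal its indices by means of markers goes back to Goncharov \cite{Gon}, and extracting markers to trap a d.c.e.\ index is central to \cite{BL}. Our blocks are a version of the ones in Lachlan's description of the principal ideals of c.e.\ many-one degrees \cite{La}. The passage from a $\Sigma^0_3$ semilattice to a sequence of finite lattices follows the idea of Podzorov \cite{Pod06}.

Section \ref{sec:background} reduces the theorem to a statement about sequences of finite lattices. Section \ref{sec:overview} lists the requirements and explains the strategies informally. The construction is in Section \ref{sec:full} and its verification is in Section \ref{sec:ver}.

\section{Background}\label{sec:background}

\subsection{Notational Conventions}

A set $A$ is $\Sigma^{-1}_\xi$ if $A(x)=\lim_s f(x,s)$ for a computable $\{0,1\}$-valued $f$ with a computable \emph{counter} $c$. This means that $f(x,0)=0$, $c(x,0)=\xi$ and $c(x,s+1)\le_{\mathcal O}c(x,s)$, with strict inequality whenever $f(x,s+1)\ne f(x,s)$. For fixed $\xi$ there is an effective list $\pi_0,\pi_1,\dots$ of all $\Sigma^{-1}_\xi$-computable numberings, with approximations $\pi_{n,s}$ and counters. When $n$ is understood, we say that $y$ \emph{has shown} $x$ by stage $s$ if $x\in\pi_{n,s'}(y)$ for some $s'\le s$.

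We use the standard lists $W_n$ and $\varphi_n$ of c.e.\ sets and partial computable functions. For a numbering $\theta$ and a nonempty c.e.\ set $X$, let $\theta_X$ be the composition of $\theta$ with a computable enumeration of $X$. If $\preceq$ is taken with respect to the relation $\theta(t)=\theta(d)$, then $\theta_X\le\theta_Y$ if and only if $X\preceq Y$. A numbering reducible to $\theta$ by $h$ is equivalent to $\theta_{\ran h}$.

A \emph{homomorphism} is a map preserving $0$, $1$ and joins. The \emph{types} of a finite distributive lattice are its nonzero join-irreducible elements. Every element is the join of the types below it, and a type below a join is below one of the joinands.

\subsection{$\Pi^0_2$ Equivalence Relations}

One direction of the theorem is immediate.

\begin{lemma}\label{lem:easy}
Every $\Rog_\xi(\fam)$ is isomorphic to some $\Rog(E,V_*)$ with $E$ a $\Pi^0_2$ equivalence relation and $V_*$ nonempty and c.e.
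\end{lemma}
\begin{proof}
Put $\Pi(\langle n,y\rangle)=\pi_n(y)$, and let $u\mathrel{E}v$ if $\Pi(u)=\Pi(v)$. This holds just when, for every $x$, the two approximations agree on $x$ at infinitely many stages. So $E$ is $\Pi^0_2$. Choose $n$ with $\ran\pi_n=\fam$ and let $V_*=\{\langle n,y\rangle:y\in\omega\}$. The $\Sigma^{-1}_\xi$-computable numberings are exactly those reducible to $\Pi$, so $V\mapsto\Pi_V$ induces the isomorphism.
\end{proof}

Let $L(E)$ be the partial order induced by $\preceq$ on all c.e.\ sets, and write $\deg V$ for the class of $V$. It is an upper semilattice with union as join, least element $\deg\emptyset$ and greatest element $\deg\omega$. It is \emph{distributive}: if $a\le b\vee c$, then $a=b'\vee c'$ for some $b'\le b$ and $c'\le c$. Indeed, if $\varphi$ witnesses $V\preceq V'\cup V''$, then $V=\varphi^{-1}(V')\cup\varphi^{-1}(V'')$.

The closure $[V]$ depends only on $a=\deg V$, so we also write $[a]$. Each $\deg\{u\}$ is an atom, and $u\in[a]$ if and only if $\deg\{u\}\le a$. When $E$ is $\Pi^0_2$, the relation $W_i\preceq W_j$ is $\Sigma^0_3$, and hence c.e.\ in $\emptyset''$.

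We need one algebraic fact.

\begin{lemma}[Ershov \cite{Er}, Pudl\'ak \cite{Pu}]\label{lem:EP}
Every finite subset of a distributive upper semilattice is contained in a finite distributive subsemilattice.
\end{lemma}

Such a subsemilattice, if it contains $0$, is a distributive lattice.

\subsection{Schemes}

We will not translate the members of a family from one level to another. We first replace $E$ by finite pieces of order-theoretic data.

\begin{definition}\label{def:scheme}
Let $D_{-1}=\{0,1\}$. A \emph{scheme} is a $\emptyset''$-computable sequence $(e_n)_{n\in\omega}$, where $e_n$ codes
\begin{enumerate}
\item a finite distributive lattice $D_n$ with $0\neq1$, and a homomorphism $f_n\colon D_{n-1}\to D_n$;
\item a finite list of nonempty sets of types of $D_n$, whose entries are the \emph{constraints of tier $n$};
\item a finite list of constraints of tiers at most $n$, which are said to be \emph{released at tier $n$}.
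\end{enumerate}
Different entries count as different constraints, even if they are equal as sets. A constraint is \emph{active} if it is never released.
\end{definition}

Let $L$ be the direct limit of the $D_n$. An element $a\in L$ has representatives $a_n\in D_n$, for all large $n$, with $f_{n+1}(a_n)=a_{n+1}$. Any two such sequences eventually agree. We say that $a$ \emph{hits} a constraint $K$ of tier $n$ if $p\le a_n$ for some $p\in K$. Write $a\approx b$ if $a$ and $b$ hit the same active constraints, with finitely many exceptions. This does not depend on the representatives.

\begin{lemma}\label{lem:scheme}
If $E$ is $\Pi^0_2$ and $V_*$ is c.e., then $\Rog(E,V_*)$ is isomorphic to an $\approx$-class of some scheme.
\end{lemma}
\begin{proof}
Fix a $\emptyset''$-computable enumeration of $\{(i,j):W_i\preceq W_j\}$. We build $D_n$ and $f_n$ together with homomorphisms $g_n\colon D_n\to L(E)$, whose values are given by c.e.\ indices, and types $c_{n,u}$ of $D_n$ for $u\le n$. Start with the unique homomorphism $g_{-1}$. At step $n$ we require the following.
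\begin{enumerate}
\item[(i)] $g_n f_n=g_{n-1}$ and $\deg W_n\in\ran g_n$.
\item[(ii)] $g_n(c_{n,u})=\deg\{u\}$ for $u\le n$, and $f_n(c_{n-1,u})=c_{n,u}$ for $u<n$.
\item[(iii)] Suppose $m<n$ and $b,b'\in D_m$. If the pair of indices for $g_m(b),g_m(b')$ appears in the first $n$ steps of our enumeration, then the image of $b$ in $D_n$ is below that of $b'$.
\end{enumerate}
Suitable data exist. By Lemma \ref{lem:EP}, take for $D_n$ a finite distributive subsemilattice of $L(E)$ containing $\ran g_{n-1}$, $\deg W_n$ and the atoms $\deg\{u\}$ for $u\le n$. Let $g_n$ be the inclusion and $f_n=g_{n-1}$. Suitability of the finite data is c.e.\ in $\emptyset''$, so $\emptyset''$ can find suitable data by a search. By (i) and (iii), the $g_n$ induce an isomorphism of $L$ with $L(E)$, and we identify the two.

The constraints of tier $n$ are of two kinds.
\begin{enumerate}
\item[(a)] For each $u\le n$ in $V_*$ and each $b\ne1$ in $D_n$, list the set of types $p\not\le b$. This constraint is to be released if $u\in[g_n(b)]$.
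\item[(b)] For each $u\le n$, list $\{c_{n,u}\}$. This constraint is to be released if $u\in[V_*]$.
\end{enumerate}
Both release conditions are c.e.\ in $\emptyset''$. We release a constraint at the first tier, not below its own, by which its condition has been enumerated. This defines a scheme.

Note that $a$ hits the constraint in (a) just when $a_n\not\le b$. Hence if $[a]=[V_*]$, then at all large tiers $a$ hits every active constraint of kind (a) and none of kind (b). This applies to $a_*=\deg V_*$, so $[a]=[V_*]$ implies $a\approx a_*$.

Now suppose $[a]\ne[V_*]$. If there is $u\in V_*\setminus[a]$, then for all large $n$ the constraint (a) for $u$ and $b=a_n$ is active, and $a$ does not hit it. Otherwise there is $u\in[a]\setminus[V_*]$. By (ii), $c_{n,u}\le a_n$ for all large $n$, so $a$ hits infinitely many active constraints of kind (b). In both cases $a\not\approx a_*$.
\end{proof}

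It remains to prove the following.

\begin{proposition}\label{prop:realize}
If $|\xi|\ge2$, then every $\approx$-class of every scheme occurs at level $\xi$.
\end{proposition}

Fix such a $\xi$ and a scheme for the rest of the paper.

\section{Construction Overview}\label{sec:overview}

We build a $\Sigma^{-1}_\xi$-computable numbering $\theta$, whose indices we call \emph{threads}, and a nonempty c.e.\ set $B$ of threads. From now on $\preceq$ refers to the relation $\theta(t)=\theta(d)$, and $X,Y$ range over c.e.\ supersets of $B$. In the verification we define a finite set $C_K$ of threads for each active constraint $K$. We also define a relation ``$X$ represents $a$'', for $a\in L$, which is unaffected by finite changes to $X$. The requirements are as follows.

\begin{itemize}
\item[$\mathcal H$:] Every $X$ represents some $a\in L$, and every $a\in L$ is represented by some $X$.
\item[$\mathcal K$:] On each $C_K$, $\theta$ has a constant value $S_K$. The $S_K$ are distinct and are not in $\theta(B)$. Every thread outside all the $C_K$ has its value in $\theta(B)$. If $X$ represents $a$, then for almost all active $K$, $X$ meets $C_K$ if and only if $a$ hits $K$.
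\item[$\mathcal D$:] If $X,Y$ represent $a,b$ and $\theta(X)\subseteq\theta(Y)$, then $X\preceq Y$ if and only if $a\le b$.
\item[$\mathcal N_n$:] If $\theta(B)\subseteq\ran\pi_n\subseteq\ran\theta$, then $\pi_n\equiv\theta_X$ for some $X$.
\end{itemize}

\begin{lemma}\label{lem:enough}
If these requirements hold, then every $\approx$-class occurs at level $\xi$.
\end{lemma}
\begin{proof}
Given $a_*\in L$, choose $X_*$ representing it and put $\fam=\theta(X_*)$. By $\mathcal K$,
\[
\theta(X)=\theta(B)\cup\{S_K : X\cap C_K\neq\emptyset\}.
\]
So if $X$ represents $a$, then $\theta(X)$ differs finitely from $\fam$ just when $a\approx a_*$. In that case we can add or remove finitely many of the sets $C_K$ to obtain $X_a$ representing $a$ with $\theta(X_a)=\fam$. By $\mathcal H$ and $\mathcal D$, the map $a\mapsto\theta_{X_a}$ is an order embedding of the class of $a_*$ into $\Rog_\xi(\fam)$.

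If $\pi_n$ is a numbering of $\fam$, then $\pi_n\equiv\theta_X$ for some $X$, and $X$ represents some $a$. Since $\theta(X)=\fam$, we have $a\approx a_*$, and $\mathcal D$ gives $\theta_X\equiv\theta_{X_a}$. So the embedding is onto.
\end{proof}

\subsection{Overview of $\mathcal N_n$}

To reduce $\pi_n$ to $\theta$ we must decide, after finitely many steps, which thread an index $y$ is following. The trouble is that two threads may look alike now and separate later. So we separate them temporarily with fresh markers, wait for $y$ to show one, and then cancel the markers. We call this a \emph{round}. Afterwards the threads look as they did before, but $y$ has spent a change.

Suppose $y$ later shows a second marker, and no thread has held both. Then every thread has its full supply of changes on one of the two markers, while $y$ has used at least one change on each. Every thread can therefore be made to differ from $y$. This threat keeps $y$ from changing sides.

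A round may never end, and then the sets it has created must still be numbered by every $\theta_{X_a}$. We therefore give each separated piece a \emph{shadow}, a copy that belongs to $B$. Now a single round cannot tell whether $y$ follows the piece or its shadow. Two rounds can, because they use different shadows.

\subsection{Overview of $\mathcal H$, $\mathcal K$ and $\mathcal D$}

We work on a tree of strategies that guesses the scheme. Threads are grouped into finite \emph{blocks} on which $\theta$ is constant, and each block has a type. A set represents $a$ if it meets, essentially, just the blocks of type below $a$. If $W_n$ meets many blocks of type $q$, we attach one of them to every new block of type $p\le q$. This forces $W_n$ to represent an element of $D_n$.

For a constraint $K$ we collect one block of each type in $K$ into a \emph{cell}, whose threads all receive the same set. If $K$ is released, we give the cell a lasting shadow, so that the set no longer distinguishes one $X$ from another. To defeat a reduction $\varphi_n$, we wait for it to send a thread outside its block and then give that block a set of its own.

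\subsection{Requirement Interaction}

Every node of the tree opens a round whenever it is visited. The last round of a node to the left of the true path may stay open forever. This is useful, since it supplies shadows for cells built on wrong guesses and detaches shadows created by wrong guesses.

Such a round must not damage the work of other nodes. So a node may separate threads freely only when they belong to it or to its extensions. All other threads are grouped according to whether they currently agree, and each group receives a single marker. Lemma \ref{lem:agree} shows that agreement, once reached, then survives everything done lower on the tree.

\section{Full Construction}\label{sec:full}

\subsection{General Framework}

\subsubsection*{Threads and markers}
Threads are created one at a time and numbered consecutively. Each is either \emph{principal} or a \emph{shadow}. A thread always has a \emph{home}, which is a number, and it only ever moves to a new home.

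A \emph{marker} consists of two numbers, its \emph{label} and its \emph{probe}. It is \emph{opened} at some time, with a specified set of \emph{holders}, and may later be \emph{closed}. It is \emph{permanent} if it is never closed. New homes, labels and probes are always numbers not used before. The \emph{state} of a thread is the set consisting of its home and the labels of the open markers it holds.

To \emph{copy} a thread $t$ is to create a shadow with the same home, and make it a holder of exactly the open markers held by $t$. This is the only way a marker gains holders after it is opened. We only copy principal threads that have not been retired. To \emph{retire} a set of threads is to move them together to a new home, which they never leave. The set $B$ consists of all shadows and all retired threads.

At the end of a stage, the approximation to $\theta(t)$ consists of the state of $t$, the probes of the open markers it holds, and any probes put in by a contest (Procedure \ref{proc:test}).

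\subsubsection*{The tree}
Along each branch the nodes come in consecutive \emph{tiers}. Tier $n$ consists of
\begin{enumerate}
\item a \emph{guessing node}, whose outcome includes a guess at $e_n$;
\item a \emph{pulling node} for each type of the guessed $D_n$, with outcomes $\infty<\fin$;
\item a \emph{cell node}, with one outcome;
\item a \emph{diagonalizing node} for each type of the guessed $D_n$, with outcomes $\mathrm{done}<\mathrm{wait}$;
\item a \emph{testing node}, with outcomes $\infty<\fin$.
\end{enumerate}
As the scheme is $\emptyset''$-computable, there is a computable $h$ such that $e_n=e$ if and only if $W_{h(n,e,w)}$ is infinite for some $w$. The outcomes of a guessing node are the codes $\langle e,w\rangle$, in their natural order, for which $e$ has the form required by Definition \ref{def:scheme} given the earlier guesses.

The \emph{lattice of $\alpha$} is the last one guessed along $\alpha$, or $D_{-1}$ if $\alpha$ is the root. ``Left'' and ``right'' refer to incomparable nodes, in the usual way. We fix a numerical coding of the nodes.

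A node \emph{forms a cell} by putting a finite set of principal threads into a new home. It \emph{owns} the threads in its cells and the shadows it creates. Retired threads have no owner. The \emph{region} of $\alpha$ is the set of threads owned by $\alpha$ or its extensions.

To \emph{initialize} a node, close its round and end its contest, if it has them. Retire each of its shadows separately, and retire what remains of each of its cells, one cell at a time. The node then forgets its blocks and begins its module afresh.

\begin{procedure}[Stage $s$]\label{proc:stage}
Begin by visiting the root. To \emph{visit} $\alpha$, do the following.
\begin{enumerate}
\item Initialize all nodes to the right of $\alpha$.
\item If $\alpha$ has an open round, close all its markers and retire each of its temporary shadows separately.
\item If $|\alpha|<s$, run the module of $\alpha$. If the module selects a child, visit that child.
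\end{enumerate}
When the visits are over, retire separately each block that is still in a stock (see the pulling module). Then let every node visited at this stage open a round, starting with the longest.
\end{procedure}

\subsection{Blocks and Rounds}

\begin{procedure}[Making an $\alpha$-block of type $p$]\label{proc:block}
Here $p$ is a type of the lattice of $\alpha$. If $\alpha$ is the root, the block consists of one new principal thread. Otherwise let $\delta$ be the parent of $\alpha$.
\begin{enumerate}
\item Suppose $\delta$ is a guessing node and $\alpha$ guesses the homomorphism $f$. Make one $\delta$-block of each type $r$ with $p\le f(r)$, and take their union. There is at least one such $r$, since $p\le f(1)$.
\item Suppose $\delta$ is a pulling node for $q$, $\alpha=\delta\cat\infty$ and $p\le q$. Make a $\delta$-block of type $p$, and take its union with a block removed from the stock of $\delta$.
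\item In all other cases, make a $\delta$-block of type $p$ and use the same set.
\end{enumerate}
The result is recorded as an $\alpha$-block of type $p$.
\end{procedure}

\begin{procedure}[Opening a round for $\beta$]\label{proc:round}
Partition the existing threads into \emph{units} as follows.
\begin{enumerate}
\item Each $\beta$-block in the region of $\beta$ is a unit.
\item Each shadow in the region of $\beta$ is a unit by itself.
\item Two threads outside the region are in the same unit if and only if they have the same state.
\end{enumerate}
For each unit, open a marker whose holders are that unit. Then, for each unit of the first kind, $\beta$ copies its least thread. These copies are the \emph{temporary shadows} of the round.
\end{procedure}

Lemma \ref{lem:basic} confirms that the units form a partition.

\subsection{The Modules}

We describe the action at stage $s$ of a node in tier $n$. Lattices, constraints and releases are those guessed along the node.

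\subsubsection*{Guessing node}
Select the least outcome $\langle e,w\rangle\le s$ such that $|W_{h(n,e,w),s}|$ exceeds the number of times this node has selected it in the whole construction. If there is none, select no child.

\subsubsection*{Pulling node $\delta$ for type $q$}
Let $k-1$ be the number of times $\delta$ has selected $\infty$ since it was last initialized. Look for $k$ distinct $\delta$-blocks of type $q$ in the region of $\delta\cat\fin$, each meeting $W_{n,s}$ and containing only threads greater than the code of $\delta$. If they exist, \emph{pull} them out of their cells into the \emph{stock} of $\delta$ and select $\infty$. They keep their homes until they are used or retired later in the stage. Otherwise select $\fin$.

\subsubsection*{Cell node $\gamma$}
The node first carries out the following task, in a single step. For each constraint $K$ of tier $n$, it makes one $\gamma$-block of each type in $K$ and forms a cell from these blocks. Then, for each constraint released at tier $n$, it copies a thread from the cell for that constraint. That cell belongs to $\gamma$ or to an ancestor.

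If the current stocks are too small for the whole task, $\gamma$ does nothing and selects no child. Once the task is done, it always selects its child.

\subsubsection*{Diagonalizing node $\gamma$ for type $p$}
Waiting for large enough stocks in the same way, $\gamma$ forms a cell consisting of one $\gamma$-block of type $p$ and copies one of its threads. It then selects $\mathrm{wait}$ until it finds a thread $t$ in the block such that $\varphi_{n,s}(t)$ is defined and is not in the block. At that point it retires the block, and from then on it selects $\mathrm{done}$.

\subsubsection*{Testing node $\alpha$}
Let $\beta=\alpha\cat\infty$. We count only the rounds of $\beta$ since $\alpha$ was last initialized. Suppose the $k$-th round is open. Consider the moment just after its markers were opened. Let $N_k$ consist of all homes created by then and the labels of all markers open then. For a unit $u$, let $F_u$ be the state of its least thread at that moment. The round is \emph{answered} at stage $s$ if both of the following hold.
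\begin{itemize}
\item[(A1)] For each $y\le k$, either $\pi_{n,s}(y)$ contains no home in $N_k$, or there is a unit $u$ such that $\pi_{n,s}(y)\cap N_k=F_u$ and $y$ has shown the probe of the marker of $u$.
\item[(A2)] For each unit that was contained in $B$ when the round opened, some $y\le s$ has shown the probe of its marker.
\end{itemize}
A \emph{conflict} consists of an index $y\le s$, a marker $m$ of the open round, and a marker $m'$ of an earlier round of $\beta$, such that $y$ has shown both probes and no thread is a holder of both markers.

\begin{procedure}[Testing $\pi_n$]\label{proc:test}
Use the first case that applies.
\begin{enumerate}
\item If $\beta$ has no open round, select $\infty$.
\item If $\alpha$ has a contest in progress, select $\fin$.
\item If there is a conflict $(y,m,m')$, start a \emph{contest} for the least one and select $\fin$.
\item If the open round is answered, select $\infty$. Otherwise select $\fin$.
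\end{enumerate}
At every stage during the contest, each holder of $m$ takes the value opposite to that of $\pi_{n,s}(y)$ on the probe of $m'$. Every other existing thread takes the value opposite to that of $\pi_{n,s}(y)$ on the probe of $m$. The contest ends only if $\alpha$ is initialized, and these values then return to $0$.
\end{procedure}

\section{Verification}\label{sec:ver}

\subsection{Correct Approximations}

The root is \emph{true}, and a child of a true node is true if it is the leftmost child visited infinitely often.

\begin{lemma}\label{lem:tp}
The true nodes form an infinite path, along which all guesses are correct. Only finitely many stages visit a node to the left of a given true node. Thus each true node is initialized finitely often.
\end{lemma}
\begin{proof}
We argue by induction along the path. At a true guessing node, consider the least outcome $\langle e,w\rangle$ with $W_{h(n,e,w)}$ infinite. It is selected infinitely often, smaller outcomes are selected finitely often, and $e=e_n$.

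A true cell node or diagonalizing node $\gamma$ needs a fixed number of blocks from the stock of each $\delta$ with $\delta\cat\infty\subseteq\gamma$. The sizes of these stocks tend to infinity over the visits to $\gamma$, and the proper ancestors of $\gamma$ draw on them only finitely often. So $\gamma$ completes its task and selects a child at all later visits. Pulling and testing nodes always select a child.
\end{proof}

In particular infinitely many threads are created, and $B$ is nonempty. When we speak of the blocks, cells or rounds of a true node, we mean those made after its last initialization.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item When a thread changes owner, the new owner is to the left of the old one. Every thread has a final home. If it is never retired, its final owner is true or lies to the left of the true path.
\item Between initializations of $\beta$, the $\beta$-blocks are pairwise disjoint. The threads of each one always share a home, and at the end of each stage they are either all retired or all in the region of $\beta$. Every principal thread in that region is in a $\beta$-block.
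\item When a cell is formed, its threads hold no open markers.
\item A thread outside the region of $\beta$ when $\beta$ opens a round never moves again, unless $\beta$ is initialized. If the round is never closed, then no thread existing when it opened moves again, and all markers open at that time are permanent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The owner changes only when some $\delta$ pulls the thread, from an extension of $\delta\cat\fin$ to an extension of $\delta\cat\infty$. So each $\delta$ pulls it at most once. Only nodes with code less than the thread can pull it, so it moves finitely often. Nodes to the right of the true path are initialized infinitely often.

(2) A new $\beta$-block consists of new threads and of threads last owned to the right of $\beta$. By (1), none of them has been in the region of $\beta$, so the block is disjoint from the earlier ones. For $\gamma\supseteq\beta$, every $\gamma$-block is a union of $\beta$-blocks, and hence so is every cell of $\gamma$. Pulling by a node $\delta\supseteq\beta$ moves whole $\beta$-blocks, which are reused in the region or retired. Pulling from the region by any other node leads to the initialization of $\beta$. Retirement also moves whole $\beta$-blocks.

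(3) When a node opens a round, the nodes to its right own nothing. With (1), this shows that a principal thread never holds an open marker of a node to the left of its owner. When $\gamma$ forms a cell, every open round belongs to a node to the left of $\gamma$. Such a node is also to the left of the previous owner of any pulled thread that $\gamma$ uses.

(4) When $\beta$ opens its round, a thread outside its region is retired, or is owned by a proper ancestor of $\beta$ or by a node to the left of $\beta$. It is not a temporary shadow of an ancestor, since those have just been retired. Every event that could move it involves a visit to a node to the left of $\beta$. This includes the change from $\mathrm{wait}$ to $\mathrm{done}$ at an ancestor.

Suppose the round is never closed. Then neither $\beta$ nor any node to its left is visited again, so nothing in the region of $\beta$ moves. The rounds open at the time belong to $\beta$, to its extensions, or to nodes to its left. None of them is ever closed.
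\end{proof}

\begin{lemma}\label{lem:theta}
The numbering $\theta$ is $\Sigma^{-1}_\xi$-computable. Moreover, $\theta(t)=\theta(d)$ if and only if $t$ and $d$ have the same final home and hold the same permanent markers.
\end{lemma}
\begin{proof}
Apart from contests, a number enters $\theta(t)$ at most once and leaves at most once. We use the counter values $1$ and $0$ for these changes, which is possible as $|\xi|\ge2$.

A probe $x$ is involved in at most one contest. The threads that oppose $y$ on $x$ never hold its marker, so they make no other changes on $x$. Let $c_1>_{\mathcal O}c_2>_{\mathcal O}\cdots$ be the values of the counter for $x\in\pi_n(y)$ after its successive changes. The first change occurs before the contest starts, and an opposing thread needs no change to answer it. When the thread changes in response to the $j$-th change, with $j\ge2$, it sets its counter to $c_{j-1}$. These values decrease, are below $\xi$, and are nonzero. So the value $0$ remains available for a last change when the contest ends.

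The homes and labels in $\theta(t)$ are the final home of $t$ and the labels of the permanent markers it holds. These also determine the probes in $\theta(t)$. For if a contest $(y,m,m')$ never ends, then $m$ is permanent, and the effect of the contest on $t$ depends only on whether $t$ holds $m$.
\end{proof}

\subsection{Preserving Agreement}

An \emph{$\alpha$-moment} is a time during a stage that is after step (2) of a visit to $\alpha$ and before $\alpha$ opens its round. At an $\alpha$-moment, every open round belongs to a node to the left of $\alpha$ or to a proper extension of $\alpha$.

\begin{lemma}\label{lem:agree}
Suppose $t$ and $d$ have the same state at some $\alpha$-moment. Consider the period from then until $\alpha$ is next initialized, if it ever is. Suppose that throughout this period
\begin{enumerate}
\item $t$ and $d$ share a home, and
\item whenever a proper extension $\beta$ of $\alpha$ opens a round, $t$ and $d$ are both outside the region of $\beta$ or lie in a common $\beta$-block.
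\end{enumerate}
Then they have the same state at every $\alpha$-moment in the period. If $\alpha$ is true and the period never ends, then $\theta(t)=\theta(d)$.
\end{lemma}
\begin{proof}
The rounds open at the initial moment treat $t$ and $d$ alike, and no node to the left of $\alpha$ opens a round during the period. A proper extension of $\alpha$ opens its rounds at $\alpha$-moments. By induction, $t$ and $d$ have the same state at such a time, so by (2) they are put in the same unit. This proves the first claim.

If $\alpha$ is true, every permanent marker is open at all sufficiently late $\alpha$-moments. The second claim now follows from Lemma \ref{lem:theta}.
\end{proof}

\begin{lemma}\label{lem:units}\leavevmode
\begin{enumerate}
\item When any node opens a round, the threads in each unit have the same state.
\item If $\beta$ is true, then $\theta$ is constant on each $\beta$-block.
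\item If $\beta$ is true, then two threads in a common unit of one round of $\beta$ are in a common unit of every later round of $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
A $\beta$-block is placed in a cell as soon as it is made. Its threads then have the same state, by Lemma \ref{lem:basic}(3). By Lemma \ref{lem:basic}(2) they satisfy the hypotheses of Lemma \ref{lem:agree} with $\beta$ in place of $\alpha$. So they have the same state at all $\beta$-moments until $\beta$ is initialized. This gives (1) and (2). It also gives (3) for units that are blocks, whether or not they are later retired.

Two threads in a unit outside the region never move, by Lemma \ref{lem:basic}(4). They stay outside the regions of all extensions of $\beta$. So Lemma \ref{lem:agree} applies to them as well.
\end{proof}

For an active constraint $K$, let $C_K$ be the set of principal threads in the cell formed for $K$ by the true cell node of its tier.

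\begin{lemma}\label{lem:sets}
The numbering $\theta$ is constant on each $C_K$. Its values on these sets are distinct and are not in $\theta(B)$. If $t$ is in no $C_K$, then $\theta(t)\in\theta(B)$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the true node that forms $C_K$. Its threads never move, so Lemma \ref{lem:agree}, applied to $\gamma$, shows that $\theta$ is constant on $C_K$.

Any other thread with the same final home is a shadow $z$ copied from $C_K$ and never retired. It is not temporary, since only $\gamma$ and its ancestors make temporary copies of these threads, and they close all their rounds. So $z$ was made by a cell node $\gamma'\supseteq\gamma$ which guessed that $K$ is released. This node is not true, so it lies to the left of the true path. In its last round, which is never closed, $z$ is a unit by itself. Thus $z$ holds a permanent marker that no thread of $C_K$ holds. Lemma \ref{lem:theta} now gives the second claim.

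For the last claim, let $t$ be a principal thread that is never retired and is in no $C_K$. Suppose its final owner is true. Then $t$ is in the cell of a released constraint or of a diagonalizing node. In either case some true node $\gamma'$ makes a copy $z$ of a thread $t'$ in that cell, and never retires it. Lemma \ref{lem:agree} gives $\theta(t)=\theta(t')$ when applied to the owner, and $\theta(t')=\theta(z)$ when applied to $\gamma'$.

Otherwise the final owner is to the left of the true path. Let $\beta$ be its shortest initial segment that is not true, and let $\alpha$ be the parent of $\beta$. The last round of $\beta$ is never closed, and it creates a shadow $z$ for the $\beta$-block containing $t$. By Lemma \ref{lem:units}(1), $t$ and $z$ have the same state at that $\alpha$-moment. Neither moves again, and $\alpha$ is not initialized again. Every proper extension of $\alpha$ that later opens a round is to the right of $\beta$, so both threads are outside its region. Hence $\theta(t)=\theta(z)$ by Lemma \ref{lem:agree}.
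\end{proof}

\subsection{Representing $L$}

\begin{lemma}\label{lem:types}
Let $\beta\subseteq\gamma$, and let $f$ be the composition of the guessed homomorphisms from the lattice of $\beta$ to that of $\gamma$. A $\gamma$-block of type $p$ contains a $\beta$-block of type at most $b$ if and only if $p\le f(b)$.
\end{lemma}
\begin{proof}
Use induction on $\gamma$, following Procedure \ref{proc:block}. In case (1), for a homomorphism $f'$ and an element $b'$ we have $p\le f'(b')$ just when $p\le f'(r)$ for some type $r\le b'$. In case (2), the two constituent blocks have types $p$ and $q\ge p$, and one of these is below $b'$ just when $p$ is. Case (3) is trivial.
\end{proof}

Call a block of a true node \emph{surviving} if it is never retired. A surviving block is disjoint from $B$.

\begin{definition}
Let $\beta$ be true and let $b$ be in its lattice. We say that $X$ \emph{matches $b$ at $\beta$} if almost all surviving $\beta$-blocks meet $X$ just when their type is at most $b$. We say that $X$ \emph{represents} $a\in L$ if it matches some representative of $a$ at some true node.
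\end{definition}

Suppose $X$ matches $b$ at $\beta$, and let $Z$ be the finite union of the exceptional blocks. With $f$ as in Lemma \ref{lem:types}, that lemma gives the following.
\begin{equation}\label{eq:match}
\parbox{0.82\textwidth}{If $\gamma\supseteq\beta$ is true, then a surviving $\gamma$-block of type $p$ that is disjoint from $Z$ meets $X$ if and only if $p\le f(b)$.}
\end{equation}
In particular $X$ matches $f(b)$ at $\gamma$. Also, the cells of true nodes that are never retired are pairwise disjoint, so only finitely many of them meet $Z$. Together with Lemma \ref{lem:sets}, this establishes $\mathcal K$.

\begin{lemma}\label{lem:H}
Requirement $\mathcal H$ holds.
\end{lemma}
\begin{proof}
Given $b$ in the lattice of a true node $\beta$, the union of $B$ with all $\beta$-blocks of type at most $b$ is c.e.\ and matches $b$ at $\beta$.

Conversely, let $X=W_n$, and let $\gamma$ be the true cell node of tier $n$. For each type $q$ of $D_n$, let $\delta_q$ be the true pulling node for $q$ in this tier. Let $b$ be the join of those $q$ for which $\delta_q\cat\infty$ is true. If $p\le b$, then $p$ is below one of these $q$. So every $\gamma$-block of type $p$ contains a block pulled by $\delta_q$, and therefore meets $X$.

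If $p\not\le b$, then nothing is added to blocks of type $p$ by the pulling nodes of this tier, and $\delta_p\cat\fin$ is true. A surviving $\gamma$-block of type $p$ is thus a $\delta_p$-block of type $p$ that remains in the region of $\delta_p\cat\fin$. If infinitely many of them met $X$, then $\delta_p$ would select $\infty$ infinitely often. Hence $X$ matches $b$ at $\gamma$.
\end{proof}

\begin{lemma}\label{lem:D}
Requirement $\mathcal D$ holds.
\end{lemma}
\begin{proof}
Let $X,Y$ represent $a,b$, with $\theta(X)\subseteq\theta(Y)$.

Suppose $a\le b$. Choose a true $\beta$ at which $X$ and $Y$ match elements $a_n\le b_n$. Given $t\in X$, wait until either $t$ enters $B$ or $t$ is seen to lie in a $\beta$-block containing some $d\in Y$. Send $t$ to itself in the first case and to $d$ in the second. This preserves $\theta$, by Lemma \ref{lem:units}(2). The wait can fail only if $t$ lies in one of finitely many exceptional surviving blocks, or is a principal thread whose final owner is a proper ancestor of $\beta$ or is to the left of $\beta$. There are finitely many such $t$, and we handle them by a finite table. So $X\preceq Y$.

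Suppose $a\not\le b$, and assume that $\varphi$, with domain $X$, witnesses $X\preceq Y$. Take a large $n$ with $\varphi_n=\varphi$, and a type $p\le a_n$ with $p\not\le b_n$. Consider the true diagonalizing node for $p$ in tier $n$. If it retires its block on account of $t$, then $t$ and $\varphi(t)$ have different final homes, which is impossible. So the block survives. As $n$ is large, \eqref{eq:match} shows that it contains some $t\in X$ and is disjoint from $Y$. But then $\varphi(t)$ is defined and lies outside the block, so the node does retire the block. This is a contradiction.
\end{proof}

\subsection{Capturing the Numberings}

Fix $\pi=\pi_n$ with $\theta(B)\subseteq\ran\pi\subseteq\ran\theta$. Let $\alpha$ be the true testing node of tier $n$, and let $\beta=\alpha\cat\infty$. We ignore everything before the last initialization of $\alpha$.

\begin{lemma}\label{lem:answered}
The node $\alpha$ never starts a contest, and $\beta$ is true.
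\end{lemma}
\begin{proof}
A contest $(y,m,m')$ would never end. Then $\pi(y)$ would differ from $\theta(t)$ on the probe of $m'$ if $t$ holds $m$, and on the probe of $m$ otherwise. This contradicts $\pi(y)\in\ran\theta$.

Suppose the $k$-th round of $\beta$ is never closed. By Lemmas \ref{lem:basic}(4) and \ref{lem:units}(1), each thread $t$ in a unit $u$ of this round has $\theta(t)\cap N_k=F_u$, and $\theta(t)$ contains the probe of the marker of $u$. Now let $d$ be any thread whose final home is in $N_k$. Either $d$ is in a unit, or it is a later copy of a thread in a unit. So the same conclusions hold for $d$.

Every $\pi(y)$ is some $\theta(d)$, so (A1) holds at all large stages. Since $\theta(B)\subseteq\ran\pi$, so does (A2). Then $\alpha$ selects $\infty$ and the round is closed, a contradiction.
\end{proof}

The next lemma is where two rounds are made to settle an index for good.

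\begin{lemma}\label{lem:pin}
Every index $y$ shows the probe of some marker in each sufficiently late round of $\beta$. Suppose $y$ shows the probe of the marker $m$ of a unit $u$ in round $j$, and that one of the following holds.
\begin{enumerate}
\item[(a)] The index $y$ also shows the probe of a marker $m'$ from a round of $\beta$ before round $j$.
\item[(b)] The unit $u$ was contained in $B$ when round $j$ opened.
\end{enumerate}
Then $\pi(y)=\theta(t)$ for every $t\in u$.
\end{lemma}
\begin{proof}
Let $\pi(y)=\theta(d)$, and let $s_k$ be the stage at which round $k$ is found to be answered. For large $k$, the final home of $d$ is in both $N_k$ and $\pi_{n,s_k}(y)$. So by (A1) there is a unit $u_k$ of round $k$, with marker $m_k$, such that
\begin{equation}\label{eq:uk}
\pi_{n,s_k}(y)\cap N_k=F_{u_k}
\end{equation}
and $y$ has shown the probe of $m_k$ by stage $s_k$. This proves the first claim.

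We show that $u\subseteq u_k$ for all large $k$. There is no conflict at stage $s_k$, so $m_k$ and $m$ have a common holder $z$. As $m$ was closed before round $k$ opened, $z$ existed at that opening, and so $z\in u_k$. In case (a), $u_k$ contains a holder of $m'$ for the same reason. If $z\in u$, then $u\subseteq u_k$ by Lemma \ref{lem:units}(3).

Suppose instead that $z\notin u$. Then $z$ is a copy made while round $j$ was open. This cannot happen in case (b), since members of $B$ are never copied. In case (a), consider who made $z$. While round $j$ is open, the proper extensions of $\beta$ and the nodes to its left do nothing, and the ancestors of $\beta$ make only temporary shadows. So $z$ is a temporary shadow of $\beta$ or of an ancestor, or it was made by a node to the right of $\beta$. In each case $z$ is retired to a home of its own before round $j+1$ opens. Therefore $u_k=\{z\}$. But $z$ was created after $m'$ was closed, so it is not a holder of $m'$. This is a contradiction.

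Now let $t\in u$, and let $x$ be a home or the label of a permanent marker. For large $k$ we have $x\in N_k$, and $F_{u_k}$ is the state of $t$ just after the markers of round $k$ are opened. So for large $k$, $x\in F_{u_k}$ if and only if $x\in\theta(t)$. By \eqref{eq:uk}, $\theta(t)$ and $\pi(y)=\theta(d)$ agree on $x$. Thus $t$ and $d$ have the same final home and hold the same permanent markers, and $\theta(t)=\theta(d)$ by Lemma \ref{lem:theta}.
\end{proof}

\begin{lemma}\label{lem:N}
Requirement $\mathcal N_n$ holds.
\end{lemma}
\begin{proof}
Given $y$, search for two rounds of $\beta$ in each of which $y$ shows a probe. Let $g(y)$ be the least thread of the corresponding unit in the later round. By Lemma \ref{lem:pin}, $g$ is total and computable, and $\pi=\theta\circ g$. Put $X=B\cup\ran g$. Then $\pi\le\theta_X$.

For the converse we must find, given $t\in X$, an index $y$ with $\pi(y)=\theta(t)$. We run two searches. The first looks for $y$ with $g(y)=t$. The second looks for a round of $\beta$ in which the unit of $t$ was contained in $B$ at the opening, and for an index $y$ that shows the probe of its marker. By Lemma \ref{lem:pin}, either search gives a correct answer if it halts.

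By (A2), the second search halts if $t$ is ever retired, since the home of a retired thread contains only retired threads. It also halts if $t$ is a shadow that stays in the region of $\beta$, since $t$ is then a unit by itself. The remaining members of $B$ are shadows that are never retired and are owned by a proper ancestor of $\beta$ or by a node to its left. There are finitely many of these. As $\theta(B)\subseteq\ran\pi$, a finite table handles them. Hence $\theta_X\le\pi$.
\end{proof}

\subsection{Putting It Together}

\begin{proof}[Proof of Proposition \ref{prop:realize}]
By Lemma \ref{lem:theta}, $\theta$ is $\Sigma^{-1}_\xi$-computable. Requirement $\mathcal K$ follows from Lemma \ref{lem:sets} and \eqref{eq:match}. The other requirements are Lemmas \ref{lem:H}, \ref{lem:D} and \ref{lem:N}. Now apply Lemma \ref{lem:enough}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
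By Lemma \ref{lem:easy}, a semilattice that occurs at any level is isomorphic to some $\Rog(E,V_*)$ with $E$ a $\Pi^0_2$ relation. By Lemma \ref{lem:scheme}, each such $\Rog(E,V_*)$ is isomorphic to an $\approx$-class of a scheme. By Proposition \ref{prop:realize}, that class occurs at every level $\xi$ with $|\xi|\ge2$.
\end{proof}

\end{document}
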